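\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\wtC}{\widetilde C}

\title{Negative curves and Prym-Torelli for cyclic covers\\ of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
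\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} 14H40, 14H30.\par
\textit{Keywords and phrases.} Prym maps, dihedral covers, correspondences, negative curves.}
\endgroup

\begin{abstract}
We give a short proof of Shatsila's global Prym-Torelli theorem for \'etale cyclic covers of prime degree $d$ of hyperelliptic curves of genus $g$. Albano and Pirola embedded the covering curve in a surface $C_0\times C_0$, with self-intersection $8-2(d-2)(g-1)$. We observe that the polarized Prym variety determines both this surface and the numerical class of the curve. It therefore determines the curve itself as soon as the self-intersection is negative. One argument thus gives injectivity for every odd $d\ge3$, prime or not, with $(d-2)(g-1)\ge5$.
\end{abstract}

\section{Introduction}

A Prym-Torelli theorem says that a covering of curves can be read off from its polarized Prym variety. Most theorems of this kind concern a general covering, and for \'etale double covers the tetragonal construction \cite{Donagi} shows that this restriction is unavoidable. Cyclic covers of hyperelliptic curves are a case where one can do better, thanks to the dihedral symmetry studied by Ries and Ortega \cite{Ries,Ort}.

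We work over $\mathbb C$. Fix an odd integer $d\ge3$ and consider a connected \'etale cyclic cover $f:\wtC\to C$ of degree $d$, where $C$ is hyperelliptic of genus $g\ge2$. The Prym variety $P$ is the identity component of the kernel of $\Nm_f:J\wtC\to JC$. The theta divisor of $J\wtC$ induces on $P$ a polarization $\Xi$ of type $\delta=(1,\ldots,1,d,\ldots,d)$, with $g-1$ entries equal to $d$. Writing $\RH_g[d]$ for the moduli space of such covers, with no generator of the deck group specified, we obtain the Prym map
\[
\cP_g[d]:\RH_g[d]\longrightarrow\cA^\delta_{(d-1)(g-1)},\qquad [f]\longmapsto[(P,\Xi)].
\]

Naranjo--Ortega--Pirola--Spelta \cite{NOPS} used theta-duality to study the generic injectivity of this map for prime $d$. Shatsila corrected and extended their computation, and proved that $\cP_g[d]$ is injective for primes $d\ge5$ with $(d-1)(g-1)\ge7$ \cite[Theorem 1.1]{Sh}. By a different method he obtained injectivity for $d=3$ and $g\ge6$ \cite[Theorem 1.2]{Sh}. For odd composite $d$, Bor\'owka--Naranjo--Ortega--Shatsila \cite{BNOS} proved generic injectivity, and injectivity unless $d$ is a prime power. All of these statements follow from the next one.

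\begin{theorem}\label{thm:main}
Let $d\ge3$ be odd. If $(d-2)(g-1)\ge5$, then $\cP_g[d]$ is injective.
\end{theorem}

The inequality means $g\ge6$ for $d=3$ and $g\ge3$ for $d=5$, and it always holds for $d\ge7$. In particular it holds whenever $d\ge5$ and $(d-1)(g-1)\ge7$. It also admits the pair $(d,g)=(7,2)$, which is not covered by \cite{Sh} and where our conclusion disagrees with \cite{LO}; see Remark \ref{rem:seven}.

The proof has two steps. The first extracts from $(P,\Xi)$ the quotient $C_0$ of $\wtC$ by a lift of the hyperelliptic involution, together with one endomorphism $\beta$ of $JC_0$. This step is known from \cite{BNOS,NOPS,Sh}, and we prove it in full.

The simplification is in the second step. Albano--Pirola \cite{AP} embedded $\wtC$ in $C_0\times C_0$ and computed its self-intersection, in their study of the positive-dimensional fibers of the Prym map. We add the observation that $\beta$ determines the numerical class of this curve. Since an irreducible curve of negative self-intersection is the only irreducible curve in its class, the theorem follows at once. This replaces the computation of the theta-duals in \cite{Sh}, the comparison of their Brill-Noether components and the fiberwise reconstruction of $C_0\to\PP^1$. It needs neither the primality of $d$ nor a separate argument for $d=3$.

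For completeness we also prove the remaining assertions of \cite[Theorem 1.2]{Sh}, which go back to \cite{AP}. Here we claim nothing new.

\begin{theorem}\label{thm:cubic}
For $g=2,3,4$, the general fiber of $\cP_g[3]$ has dimension $2,2,1$, respectively. The general fiber of $\cP_5[3]$ has exactly two points.
\end{theorem}

In Section \ref{sec:prelim} we recover $(C_0,\beta)$, and in Section \ref{sec:negative} we deduce Theorem \ref{thm:main}. Section \ref{sec:cubic} contains the proof of Theorem \ref{thm:cubic} and is not needed for Theorem \ref{thm:main}.

\section{Preliminaries and recovery of the quotient curve}\label{sec:prelim}

Let $\sigma$ generate the deck group of $f$. The hyperelliptic involution acts as $-1$ on $H_1(C,\ZZ)$, so it lifts to an automorphism $j$ of $\wtC$ with $j\sigma j^{-1}=\sigma^{-1}$. The element $j^2\in\langle\sigma\rangle$ commutes with $j$, and is therefore trivial because $d$ is odd. Hence $\wtC\to\PP^1$ is Galois, with dihedral group $G=\langle\sigma,j\rangle$ of order $2d$. Let
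\[
q:\wtC\longrightarrow C_0:=\wtC/\langle j\rangle
\]
be the quotient map. On the fiber of $f$ over a Weierstrass point, identified with $\ZZ/d\ZZ$, the involution $j$ acts as $a\mapsto c-a$ for some $c$, and so has exactly one fixed point. Thus $q$ has $2g+2$ ramification points, and the Riemann-Hurwitz formula yields
\begin{equation}\label{eq:genera}
2g(\wtC)-2=2d(g-1),\qquad n:=g(C_0)=\tfrac12(d-1)(g-1).
\end{equation}

An automorphism of a curve acts on the Jacobian by push-forward, and we denote this action by the same letter. The proof of Theorem \ref{thm:main} uses four textbook facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:torelli} An isomorphism $JY\to JY'$ of principally polarized Jacobians has the form $\pm u_*$ for some isomorphism of curves $u:Y\to Y'$. If $g(Y)\ge2$, then $\Aut(Y)$ acts faithfully on $JY$. See \cite[Theorem 12.1]{Milne}.

\item\label{F:compl} The subvarieties $P$ and $B:=f^*JC$ are complementary in $J\wtC$, that is, their tangent spaces are orthogonal complements for the polarization. Moreover, $P\cap B$ is the kernel $K(\Xi)$ of the isogeny $P\to\widehat P$ defined by $\Xi$. See \cite[Sections 12.1 and 12.3]{BL}.

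\item\label{F:double} As $q$ is a ramified double cover, $q^*:JC_0\to J\wtC$ is injective and pulls the principal polarization back to twice the principal polarization. Also, $q^*\Nm_q=1+j$. See \cite[Proposition 11.4.3 and Lemma 12.3.1]{BL}.

\item\label{F:corr} For a curve $Y$, a divisor on $Y\times Y$ induces an endomorphism of $JY$, which depends additively on the divisor. If this endomorphism is zero, the divisor is linearly equivalent to an integral combination of fibers of the two projections. See \cite[Theorem 11.5.1]{BL}.
\end{enumerate}

Let $\varepsilon:G\to\{\pm1\}$ be the character with kernel $\langle\sigma\rangle$, so that $a\in G$ acts on $B$ as $\varepsilon(a)$. Let $\Gamma(P,\Xi)$ be the group of automorphisms of $(P,\Xi)$ that fix $K(\Xi)$ pointwise. The next statement is \cite[Proposition 2.1]{BNOS}. The idea of extending automorphisms to $J\wtC$ is taken from there and from \cite{NOS}.

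\begin{proposition}\label{prop:group}
The map $a\mapsto\varepsilon(a)\,a|_P$ is an isomorphism $G\to\Gamma(P,\Xi)$.
\end{proposition}

\begin{proof}
For $a\in G$, the polarized automorphism $\varepsilon(a)a$ of $J\wtC$ is the identity on $B$. By \ref{F:compl} it restricts to an element of $\Gamma(P,\Xi)$. If this restriction is trivial, then $a$ acts as the scalar $\varepsilon(a)$ on $J\wtC=P+B$. By faithfulness $a$ is then central in $G$, so $a=1$.

Now let $\varphi\in\Gamma(P,\Xi)$. By \ref{F:compl}, addition $P\times B\to J\wtC$ is an isogeny with kernel $\{(z,-z):z\in K(\Xi)\}$, and it pulls the polarization back to the product of its restrictions to $P$ and $B$. Hence $\varphi\times\mathrm{id}_B$ descends to a polarized automorphism $\psi$ of $J\wtC$. By \ref{F:torelli}, $\psi=\pm a$ for some $a\in\Aut(\wtC)$.

The identity $\Nm_f\circ\psi=\Nm_f$ holds on $P$ and on $B$, hence on $J\wtC$. On cotangent spaces it reads
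\[
a^*f^*\omega=\pm f^*\omega\qquad\text{for all }\omega\in H^0(C,K_C),
\]
with a sign independent of $\omega$. Write $C$ as $y^2=F(x)$. The function $x$ is the ratio of the holomorphic forms $x\,dx/y$ and $dx/y$, so its pullback to $\wtC$ is invariant under $a$. Thus $a$ is a deck transformation of $\wtC\to\PP^1$, that is, $a\in G$. Since $\psi$ is the identity on $B$, the sign is $\varepsilon(a)$.
\end{proof}

Define $\beta:=\Nm_q\circ\,\sigma\circ q^*\in\End(JC_0)$. By \ref{F:double},
\begin{equation}\label{eq:beta}
q^*\beta=(1+j)\,\sigma\,q^*.
\end{equation}
Objects attached to a second cover $f'$ will be marked with a prime. The following consequence of Proposition \ref{prop:group} appears in \cite[Section 2]{Sh}, and for general covers in \cite{NOPS}.

\begin{proposition}\label{prop:pair}
Suppose that $f,f'\in\RH_g[d]$ have isomorphic polarized Prym varieties. Then, for a suitable choice of $\sigma'$ and $j'$, there is an isomorphism $u:C_0\to C_0'$ with $u_*\beta=\beta'u_*$.
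\end{proposition}

\begin{proof}
Let $\phi:(P,\Xi)\to(P',\Xi')$ be an isomorphism. By Proposition \ref{prop:group}, conjugation by $\phi$ gives an isomorphism $G\to G'$. Let $\sigma'$ and $j'$ be the images of $\sigma$ and $j$. They have orders $d$ and $2$, so $\sigma'$ generates the deck group of $f'$ and $j'$ lifts the hyperelliptic involution. In particular the characters $\varepsilon$ and $\varepsilon'$ correspond, and on $P$ we have
\[
\phi\sigma=\sigma'\phi,\qquad \phi j=j'\phi.
\]
Since $\Nm_q$ is surjective and $1+j$ vanishes on $B$,
\[
q^*JC_0=(1+j)J\wtC=(1+j)P\subset P,
\]
and likewise for $f'$. So $\phi$ maps $q^*JC_0$ onto $q'^*JC_0'$. By \ref{F:double}, there is an isomorphism $\phi_0:JC_0\to JC_0'$ of principally polarized abelian varieties with $\phi q^*=q'^*\phi_0$. Equation \eqref{eq:beta} and the injectivity of $q'^*$ give $\phi_0\beta=\beta'\phi_0$. Finally $\phi_0=\pm u_*$ by \ref{F:torelli}, and the sign cancels from this equality.
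\end{proof}

\section{The negative curve and the proof of Theorem \ref{thm:main}}\label{sec:negative}

Consider the map
\[
e:=(q,\,q\sigma):\wtC\longrightarrow S:=C_0\times C_0,
\]
and let $Z$ be its image. The two components of $e$ are double covers, with involutions $j$ and $\sigma^{-1}j\sigma=j\sigma^2$. For prime $d$, the next lemma is due to Albano--Pirola \cite[Section 2]{AP}.

\begin{lemma}\label{lem:Z}
The map $e$ is an embedding, and $Z^2=8-2(d-2)(g-1)$.
\end{lemma}

\begin{proof}
If $e(p_1)=e(p_2)$ with $p_1\ne p_2$, then $jp_1=p_2=j\sigma^2p_1$. If the differential of $e$ vanishes at $p_1$, then $jp_1=p_1=j\sigma^2p_1$. In both cases $\sigma^2$ fixes $p_1$. This is impossible, because $\sigma^2\ne1$ and $f$ is \'etale.

So $Z\simeq\wtC$, and $Z$ has degree two over each factor of $S$. Therefore $K_S\cdot Z=4(2n-2)$. By adjunction and \eqref{eq:genera},
\[
Z^2=2d(g-1)-4\bigl((d-1)(g-1)-2\bigr)=8-2(d-2)(g-1).\qedhere
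\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ and $f'$ have isomorphic polarized Prym varieties. By Proposition \ref{prop:pair}, we may identify $C_0'$ with $C_0$ in such a way that $\beta'=\beta$. Then $Z$ and $Z'$ are irreducible curves on the same surface $S$.

As a correspondence, $Z$ sends $p\in C_0$ to the divisor $(q\sigma)_*q^*p$, so it induces $\beta$ on $JC_0$. Likewise $Z'$ induces $\beta'=\beta$. By \ref{F:corr}, the difference $Z-Z'$ is numerically equivalent to $m_1F_1+m_2F_2$, where $m_1,m_2\in\ZZ$ and $F_1,F_2$ are fibers of the two projections. Since $Z\cdot F_i=2=Z'\cdot F_i$ for $i=1,2$, we get $m_1=m_2=0$. Consequently
\[
Z\cdot Z'=Z^2=8-2(d-2)(g-1)<0.
\]
Distinct irreducible curves on a smooth projective surface have nonnegative intersection number, so $Z=Z'$.

The isomorphism $w:=e'^{-1}\circ e:\wtC\to\wtC'$ satisfies $q'w=q$ and $q'\sigma'w=q\sigma$. It therefore conjugates $j$ to $j'$ and $j\sigma^2$ to $j'\sigma'^2$, and hence $\sigma^2$ to $\sigma'^2$. As $d$ is odd, these two elements generate the deck groups of $f$ and $f'$. Thus $w$ descends to an isomorphism $C\to C'$, and the covers are isomorphic.
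\end{proof}

\begin{remark}\label{rem:sharp}
The numerical hypothesis is sharp. For odd $d$ it excludes only the pairs $(d,g)=(3,g)$ with $g\le5$, and $(d,g)=(5,2)$. Injectivity fails for the former by Theorem \ref{thm:cubic}, and for the latter because the fibers have positive dimension \cite{AP}.
\end{remark}

\begin{remark}\label{rem:seven}
For $(d,g)=(7,2)$, the curve $Z$ has genus $8$ and self-intersection $-2$, so $\cP_2[7]$ is injective. This is incompatible with the main theorem of \cite{LO}, according to which this map has degree $10$ onto its image. The proof above applies to this pair without any change. We have not located the source of the discrepancy in the degeneration argument of \cite{LO}.
\end{remark}

\section{Triple covers in low genus}\label{sec:cubic}

In this section $d=3$, so that $G\simeq S_3$ and $n=g-1$. We follow \cite{AP} and \cite[Section 4]{Sh}. The product decomposition of $P$ used below is that of \cite{Ries,Ort}.

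\begin{proposition}\label{prop:cubic}
Sending $f$ to $C_0\to\wtC/G=\PP^1$ identifies $\RH_g[3]$ with the set of simply branched triple covers of $\PP^1$ of genus $n$, up to isomorphisms of source and target. Two elements of $\RH_g[3]$ have isomorphic polarized Prym varieties if and only if their curves $C_0$ are isomorphic.
\end{proposition}

\begin{proof}
The nontrivial point stabilizers in $G$ are generated by transpositions, so $C_0\to\PP^1$ is simply branched. Conversely, the Galois closure of a simply branched triple cover of genus $n$ has group $S_3$, and $A_3$ acts freely on it. The quotient by $A_3$ is a double cover of $\PP^1$ with $2n+4=2g+2$ branch points. These two constructions are mutually inverse.

By Proposition \ref{prop:pair}, the pair $(P,\Xi)$ determines $C_0$. For the converse, note that $1+\sigma+\sigma^{-1}=f^*\Nm_f$ vanishes on $P$. Since $jq^*=q^*$, equation \eqref{eq:beta} becomes $q^*\beta=(\sigma+\sigma^{-1})q^*=-q^*$, so $\beta=-1$. Consider
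\[
\mu:JC_0\times JC_0\longrightarrow P,\qquad (z_1,z_2)\longmapsto q^*z_1+\sigma q^*z_2.
\]
Identify Jacobians with their duals, so that $\Nm_q$ is dual to $q^*$. Then $\mu^*\Xi$ is given by the matrix
\[
\begin{pmatrix}2&\beta\\ \widehat\beta&2\end{pmatrix}
=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},
\]
whose kernel has order $3^{2n}$. As $\dim P=2n$, it follows that $\mu$ is an isogeny and that $3^{2n}=(\deg\mu)^2\,|K(\Xi)|$. The type of $\Xi$ gives $|K(\Xi)|=3^{2n}$. Hence $\mu$ is an isomorphism, and $C_0$ determines $(P,\Xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
By Proposition \ref{prop:cubic}, the Prym map has the same fibers as
\[
\nu:\RH_g[3]\longrightarrow\cM_n,\qquad [f]\longmapsto[C_0],
\]
where $\cM_1$ is the $j$-line. The source is a Hurwitz space of simply branched covers with $2n+4$ branch points, taken modulo $\Aut(\PP^1)$. It is therefore irreducible of dimension $2n+1$ \cite{Fulton}.

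A general curve of genus $1\le n\le4$ has a map of degree three to $\PP^1$. For $n\le2$, take a general pencil of sections of a general line bundle of degree three. For $n=3$, project the plane quartic from one of its points. For $n=4$, use a ruling of the quadric containing the canonical curve. Every triple cover is a limit of simply branched ones, as one sees by deforming $z\mapsto z^3$ to $z\mapsto z^3-tz$ near each point of total ramification. Hence $\nu$ is dominant for $n\le4$. For $n=1,2,3$, its general fiber has dimension $2n+1-\dim\cM_n=2,2,1$, respectively.

A general curve of genus four has no nontrivial automorphisms and has exactly two pencils of degree three, cut out by the two rulings \cite[p.~206]{ACGH}. Triple covers of genus four that are not simply branched have at most $11$ branch points, so they depend on at most $8<\dim\cM_4$ parameters. On a general curve both pencils are therefore simply branched, and they give exactly two points in the fiber of $\nu$.
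\end{proof}

\section*{Statement on AI use}
This note was written by Claude, an AI system.

\end{document}
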